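# Every finitely axiomatizable logic of co-trees is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bi-intuitionistic Gödel–Dummett logic $\mathsf{bi\text{-}GD}$, the logic of co-trees, has continuum many extensions. The locally tabular ones are known to be finitely axiomatizable, and hence decidable. We prove that every finitely axiomatizable extension of $\mathsf{bi\text{-}GD}$ is decidable and Kripke complete. Such an extension may lack the finite model property, and without finite axiomatizability Kripke completeness may fail.

Decidability comes from a more general theorem: one algorithm decides all finitely axiomatizable extensions of the tense logic $\mathsf{K_b}$ of branching time, including the Kripke incomplete ones. This extends Wolter's theorem on linear time to trees. It follows that consistency, tabularity and local tabularity are decidable properties of these tense logics.

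## 1. Introduction

*Bi-intuitionistic logic* $\mathsf{bi\text{-}IPC}$ enriches intuitionistic logic with a connective $\gets$ dual to implication. In a Kripke model, $\varphi\gets\psi$ holds at $x$ when some $y\le x$ satisfies $\varphi$ and refutes $\psi$. We are concerned with the axiomatic extensions of
$$\mathsf{bi\text{-}GD}:=\mathsf{bi\text{-}IPC}+(p\to q)\lor(q\to p).$$
The algebras of this logic are called *bi-Gödel algebras*. Its Kripke frames are the posets whose principal upsets are chains, and such a poset is a *co-tree* if it has a greatest element. Work of N. Bezhanishvili, Martins and Moraschini gives a detailed picture of the locally tabular extensions.

**Theorem 1.1.**

1. [1] The logic $\mathsf{bi\text{-}GD}$ has continuum many extensions. An extension is locally tabular iff it is not contained in the logic of the finite combs.
2. [9] It is decidable whether a finitely axiomatizable extension is locally tabular.
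3. [8] Every locally tabular extension is finitely axiomatizable.

The locally tabular extensions are therefore Kripke complete and decidable. This leaves open what happens when an arbitrary axiom is added to $\mathsf{bi\text{-}GD}$.

The Gödel translation [17] makes this part of a question about tense logic. Let $\mathsf{K_b}$ be the tense logic of *branching time*, that is, of transitive frames with linear past. When the future is also linear, all finitely axiomatizable extensions are decidable by a theorem of Wolter [15], and the consistent ones are coNP-complete by Litak and Wolter [7]. The unimodal precursor is due to Zakharyaschev and Alekseev [18]. When neither direction is linear, even consistency is undecidable, as Chagrov and Shehtman [3] showed, and Chen and Takahashi [5] recently proved the same for most other standard properties. Trees lie between these two cases. Decision procedures for the monadic theory of trees do not settle the question, since a consistent extension of $\mathsf{K_b}$ may have no Kripke frames at all [14].

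We prove that:

- **(C1)** every finitely axiomatizable extension of $\mathsf{K_b}$ or of $\mathsf{bi\text{-}GD}$ is decidable, uniformly in its axioms;
- **(C2)** every finitely axiomatizable extension of $\mathsf{bi\text{-}GD}$ is Kripke complete.

The proof has two ingredients.

(i) **Definable colorings.** A substitution instance of an axiom colors each point of a model by the subformulas true there. Whether the instance holds depends on a finite invariant of the coloring, its *profile*. We study the set $\mathrm{Sp}_n(M)$ of profiles of the colorings of $M$ that are definable in modal depth $n$.

(ii) **Pumping.** We compute a number $N$ such that, for every model $S$ and every $n$, some model $M$ satisfies $\mathrm{Sp}_n(M)\subseteq\mathrm{Sp}_N(S)$. Since $N$ does not depend on $n$, a derivation never needs substitutions deeper than $N$. The model $M$ is built by two nested inductions, one descending from the top of $S$ and one climbing from the bottom. For $\mathsf{bi\text{-}GD}$ the second induction alone produces a Kripke frame.

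Our use of finite invariants follows the composition method of Läuchli and Leonard [6] and Shelah [12]. The idea that sufficiently many blocks, each containing all labels, hide the middle of a structure from unary temporal logic comes from Thérien and Wilke [13] for words and Bojańczyk [2] for finite trees. The problem of choosing a coloring definably is related to the uniformization problem for words studied in [10].

Section 2 introduces profiles and Section 3 proves the pumping theorem. Section 4 establishes (C1), and Section 5 establishes (C2) and its limits. The results are collected here.

**Theorem 1.2.**

1. It is decidable, given tense formulas $\alpha,\varphi$, whether $\varphi\in\mathsf{K_b}\oplus\alpha$.
2. Consistency, inclusion, tabularity and local tabularity are decidable for finitely axiomatizable extensions of $\mathsf{K_b}$.
3. It is decidable, given bi-intuitionistic formulas $\alpha,\varphi$, whether $\varphi\in\mathsf{bi\text{-}GD}+\alpha$.
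4. Every logic $\mathsf{bi\text{-}GD}+\alpha$ is complete for its countable well-founded Kripke frames.
5. Some logic $\mathsf{bi\text{-}GD}+\alpha$ lacks the finite model property, and some extension of $\mathsf{bi\text{-}GD}$ is Kripke incomplete.

Item 2 includes tabularity of linear tense logics, which is marked as unknown in [5, Table 1].

## 2. Definable colorings

A *frame* is a set with a transitive relation $\lhd$ such that $x\lhd y$ and $x\lhd z$ imply $y\unlhd z$ or $z\unlhd y$, where $\unlhd$ is the reflexive closure of $\lhd$. If $x\lhd y$, we say that $y$ is *above* $x$ and that $x$ is *below* $y$. Points may be reflexive or irreflexive, and clusters are allowed. A *leaf* is a point with nothing below it, not even itself.

Having a common $\unlhd$-upper bound is an equivalence relation, whose classes are the *components* of the frame. A frame is *connected* if it has exactly one component. Subsets carry the induced relation, and a *cone* is a connected downset. Linearity gives a fact that we use throughout:

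> A point outside a cone that is above one point of the cone is above all of them.

Let $\Pi$ be a nonempty finite set. A *$\Pi$-model* is a connected frame with a labeling $\ell$ by elements of $\Pi$. Its *inner labels* are the labels of its non-leaves. The *$n$-type* of a point is defined by $\mathrm{tp}_0(x)=\ell(x)$ and
$$\mathrm{tp}_{n+1}(x)=\big(\mathrm{tp}_n(x),\ \{\mathrm{tp}_n(y):x\lhd y\},\ \{\mathrm{tp}_n(y):y\lhd x\}\big).$$
There are finitely many $n$-types. A map on a model is *$n$-definable* if it factors through $\mathrm{tp}_n$, and a subset is $n$-definable if its characteristic function is. When labels are sets of propositional variables, the $n$-definable subsets are the truth sets of tense formulas of modal depth at most $n$. Two models are *similar* if they realize the same $1$-types. Similar models have the same labels and the same inner labels.

Let $\Gamma$ be another nonempty finite set. A *coloring* of $M$ is a map $\chi\colon M\to\Gamma$. Its *profile* $\mathrm{pr}(\chi)$ is the set of $1$-types realized in $M$ under the labeling $(\ell,\chi)$. Put
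$$\mathrm{Sp}_n(M):=\{\mathrm{pr}(\chi):\chi\text{ is an $n$-definable coloring of }M\}.$$
This set is nonempty and increases with $n$. Two models that have colorings with the same profile are similar. A *recipe of depth $n$* is a map from $n$-types to $\Gamma$. It defines a coloring on every model, and every $n$-definable coloring arises in this way.

**Lemma 2.1.**

(i) *The restriction of an $n$-definable map to a cone is $n$-definable in that cone.*

(ii) *Let $Z$ be an $r$-definable downset, and let $Z_x$ be the component of $x$ in $Z$. The $(r+r'+3)$-type of $x\in Z$ determines the profile that each recipe of depth $r'$ yields on $Z_x$. In particular, it determines $\mathrm{Sp}_{r'}(Z_x)$.*

*Proof.* (i) All points of a cone have the same points above them outside the cone, and none below them outside it. By induction on $n$, two points with the same $n$-type in the cone therefore have the same $n$-type in the whole model.

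(ii) The points above or below $x$ in $Z_x$ are the points above or below $x$ that lie in $Z$. So, by induction on $j$, the $(r+j)$-type of $x$ determines its $j$-type in $Z_x$. In a connected model, the $(j+2)$-type of any point determines the set of realized $j$-types. Finally, the set of realized $(r'+1)$-types determines the profile of each recipe of depth $r'$. ∎

Let $P$ be the finite set of all sets of $1$-types over $\Pi\times\Gamma$, and let $H$ be the power set of $P$. Elements of $H$ are called *names*. Put
$$\Pi^+:=\Pi\sqcup H,\qquad \Gamma^+:=\Gamma\sqcup P.$$
A *context* is a $\Pi^+$-model in which the points labeled by names are leaves. These points are its *holes*, and the other points form its *core*. Contexts are colored by $\Gamma^+$. A coloring of a context is *legal* if it maps the core into $\Gamma$ and maps each hole to a member of its name. Legality depends only on the profile.

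Let $U$ be an upset of a $\Pi$-model $S$, and suppose that each component of $S\smallsetminus U$ has been given a name. Collapsing each of these components to a hole with that name gives a context $S/U$. A coloring $\chi$ of $S$ induces a coloring $\chi/U$ of $S/U$. It agrees with $\chi$ on $U$ and maps each hole to the profile of the restriction of $\chi$ to the corresponding component.

Conversely, a *filling* of a context $K$ is obtained by choosing one $\Pi$-model for each name, its *filler*, and replacing each hole by a copy of the filler for its name. Collapsing these copies returns $K$. We write $\chi_K$ for the coloring of $K$ induced by a coloring $\chi$ of the filling.

**Lemma 2.2.**

(i) *The profile of $\chi/U$ determines the profile of $\chi$, by a rule independent of $S$ and $U$.*

(ii) *If $\chi$ is an $n$-definable coloring of a filling of $K$, then $\chi_K$ is $n$-definable in $K$.*

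*Proof.* (i) Write $1$-types as triples $(c,A,B)$, with $A$ the values above and $B$ the values below. A core point of type $(c,A,B)$ has type $(c,A,B^*)$ in $S$. Here $B^*$ results from $B$ by replacing each hole value $(\sigma,\pi)$ with the first coordinates of the triples in $\pi$. A hole of type $((\sigma,\pi),A,\emptyset)$ contributes the types $(c',A'\cup A,B')$ with $(c',A',B')\in\pi$.

(ii) Two statements follow by simultaneous induction on $n$. First, core points with the same $n$-type in $K$ have the same $n$-type in the filling. Second, if two holes have the same $n$-type in $K$, then corresponding points of their fillers have the same $n$-type in the filling. In the inductive step, a move inside a filler is copied. Any other move is matched in $K$, and if it enters a filler we take the corresponding point at the matching hole. ∎

**Definition 2.3.** A *decomposition of depth $r$* of $S$ consists of an upset $U$ and a name $\nu(S')\subseteq\mathrm{Sp}_r(S')$ for each component $S'$ of $S\smallsetminus U$, such that the map sending $x\in S$ to the label of its image in $S/U$ is $r$-definable.

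For example, if $U$ is $r$-definable, then $\nu(S')=\mathrm{Sp}_{r'}(S')$ gives a decomposition of depth $r+r'+3$, by Lemma 2.1(ii).

**Lemma 2.4 (Lifting).** *Let $(U,\nu)$ be a decomposition of $S$ of depth $r$.*

(i) *Every $m$-definable map on $S/U$ pulls back to an $(r+m)$-definable map on $S$.*

(ii) *Every legal $m$-definable coloring of $S/U$ equals $\chi/U$ for some $(2r+m+3)$-definable coloring $\chi$ of $S$.*

(iii) *Let $\chi$ color a filling of a context $K$. If $\chi_K$ is legal and $\mathrm{pr}(\chi_K)\in\mathrm{Sp}_m(S/U)$, then $\mathrm{pr}(\chi)\in\mathrm{Sp}_{2r+m+3}(S)$.*

*Proof.* (i) The points above the image of $x$ are the points of $U$ above $x$. The points below it are the images of the points below $x$ if $x\in U$, and there are none otherwise. By induction on $m$, the $(r+m)$-type of $x$ determines the $m$-type of its image.

(ii) Keep the given coloring on $U$. Fix an enumeration of the recipes of depth $r$. On each component $S'$, use the first recipe that yields the profile assigned to its hole. Such a recipe exists because $\nu(S')\subseteq\mathrm{Sp}_r(S')$. By (i) and Lemma 2.1(ii), the $(2r+m+3)$-type of $x\in S'$ determines this recipe. It also determines the $r$-type of $x$ in $S'$, and hence the color of $x$.

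(iii) An $m$-definable coloring of $S/U$ with the same profile as $\chi_K$ is legal. Apply (ii) and Lemma 2.2(i). ∎

## 3. Pumping

The aim of this section is the following theorem.

**Theorem 3.1.** *From $\Pi$ and $\Gamma$ one can compute $N$ such that, for every $\Pi$-model $S$ and every $n$, there is a $\Pi$-model $M$ with $\mathrm{Sp}_n(M)\subseteq\mathrm{Sp}_N(S)$.*

We begin with the induction that climbs from the bottom. It is stated abstractly because it is used again in Section 5.

A decomposition with $U\ne\emptyset$ is *uniform* if either $U$ is a single irreflexive point, or each point of $U$ has below it in $S/U$ points of every label occurring in $S/U$.

A *ranking* consists of a set $T\subseteq H$, a partition $C_1,\dots,C_s$ of $T$, and sets $\Delta_j\subseteq\Pi$ and $D_j\subseteq C_1\cup\dots\cup C_{j-1}$ for $1\le j\le s$. Names in $C_j$ have *rank $j$*. We put $G_j:=\Delta_j\cup C_j\cup D_j\subseteq \Pi^+$.

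**Lemma 3.2 (Climbing).** *Fix a ranking, a class $\mathcal S$ of $\Pi$-models closed under cones, and a number $m$. Put $f(r)=2r+m+3$. Suppose that the following hold for every $S\in\mathcal S$ and every decomposition of $S$ of depth $r$ with $U\neq\emptyset$ and names in $T$.*

(A) *If the decomposition is uniform, then $\mathrm{Sp}_{f(r)}(S)\in C_j$ for some $j$, and all names in $S/U$ have rank at most $j$. If one of them has rank $j$, then all labels of $S/U$ lie in $G_j$.*

(B) *If all labels of $S/U$ lie in $G_j$ and each point of $U$ is above a hole of rank $j$, then $\mathrm{Sp}_{f(r)}(S)$ belongs to $T$ and has rank at least $j$.*

*Then there is $N$, computable from $m$ and $|H|$ alone, such that $\mathrm{Sp}_N(S)$ includes a member of $T$ as a subset for every $S\in\mathcal S$.*

*Proof.* Consider a decomposition of $S\in\mathcal S$ of depth $r$ with names in $T$. Let $Y$ be a downset of $U$ that is $2$-definable in $S/U$. A component of the downset $Z=Y\cup(S\smallsetminus U)$ is either a component of $S\smallsetminus U$ or meets $Y$. Call it *new* in the second case. By Lemma 2.1(i), our decomposition restricts to one of depth $r$ on each new component $S'$.

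Suppose that $\mathrm{Sp}_{f(r)}(S')\in T$ for all new $S'$. Name each of them by this set and keep the other names. A point $x\in Z$ lies in a new component iff $x\unlhd y$ for some $y\in Y$. By Lemmas 2.4(i) and 2.1(ii), we thus obtain a decomposition with upset $U\smallsetminus Y$, names in $T$, and depth
$$F(r):=r+f(r)+5.$$
We call this *contracting $Y$*.

One contraction is always available. Let $B(x)$ be the set of labels below $x$ in $S/U$, and put
$$\begin{aligned}Y_1&=\{x\in U:\text{no point of $U$ is below }x\},\\ Y_2&=\{x\in U:\ell(x)\in B(x)\text{ and }B(y)=B(x)\text{ for all $y\in U$ below }x\}.\end{aligned}$$
These are disjoint downsets of $U$. For $Y=Y_1\cup Y_2$, a new component meets $U$ either in a single point of $Y_1$, or in a subset of $Y_2$ on which $B$ is constant. Its decomposition is therefore uniform, and (A) allows us to contract $Y$. Call this the *uniform contraction*.

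After the uniform contraction, every remaining point of $U$ is above a new component. Indeed, given $x\in U$, choose $z\unlhd x$ in $U$ with $B(z)$ minimal. Either $z\in Y_1$, or there is $y\in U$ below $z$, and then $y\in Y_2$.

Now consider the condition

> $(I_j)$ Each point of $U$ is above a component of $S\smallsetminus U$ whose name has rank at least $j$.

Starting from $U=S$, in depth $0$, the uniform contraction gives $(I_1)$. We show that two contractions lead from $(I_j)$ to $(I_{j+1})$.

First let $Y$ consist of those $x\in U$ such that every $y\unlhd x$ in $S/U$ has its label in $G_j$. By $(I_j)$, each point of $Y$ is above a hole of rank exactly $j$. So (B) allows us to contract $Y$, and $(I_j)$ is preserved. Moreover, for each remaining $x\in U$, some $y\unlhd x$ in the new quotient has a label outside $G_j$, since the contraction leaves such points untouched.

Next perform the uniform contraction. By $(I_j)$ and (A), every new name has rank at least $j$. If it had rank $j$, then (A) would put all labels of the corresponding quotient in $G_j$, which we have just excluded. Hence $(I_{j+1})$ holds.

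Condition $(I_{s+1})$ says that $U=\emptyset$, so that $S$ itself has a name in $T$. Since $s\le|H|$, we may take $N=F^{2|H|+1}(0)$. ∎

Our rankings are obtained as follows. An *operator* is a context $J$ with at least one hole, all of whose holes are to be filled with the same model. We write $J[M]$ for the result, and $JJ'$ for the operator with $(JJ')[M]=J[J'[M]]$. The *spine* of $J$ is the set of points above some hole. Its *branches* are the components of the complement of the spine, other than the holes. The spine of $JJ'$ consists of the spine of $J$ and the copies of the spine of $J'$, and likewise for branches.

Suppose that we are given a relation "$M$ *realizes* $\sigma$" between models and names. Suppose also that we are given a class of *admissible* operators that is closed under composition and contains the one-point operator. Let $T$ be the set of realized names, and fix a realizer $M_\sigma$ for each $\sigma\in T$. An admissible $J$ *leads from $\sigma$ to $\sigma'$* if $J[M]$ realizes $\sigma'$ whenever $M$ realizes $\sigma$.

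The existence of such a $J$ defines a preorder on $T$. List its equivalence classes as $C_1,\dots,C_s$ so that no operator leads to a smaller index. A *$j$-loop* is an operator leading from a member of $C_j$ to a member of $C_j$. Let $\Delta_j$ be the set of labels on spines of $j$-loops. Let $D_j$ be the set of names $\delta$ of rank less than $j$ such that $M_\delta$ is isomorphic to a branch of a $j$-loop. We call this the *associated ranking*.

Given $\sigma_0\in C_j$, choose for each $\sigma\in C_j$ an operator $J_\sigma$ leading from $\sigma_0$ to $\sigma$. Choose also a $j$-loop witnessing each member of $\Delta_j\cup D_j$. Joining these finitely many loops by further $j$-loops gives an operator $L$ that leads from $\sigma_0$ to $\sigma_0$ and has the following properties.

- **(L1)** The set of labels on the spine of $L$ is $\Delta_j$.
- **(L2)** Each $M_\delta$ with $\delta\in D_j$, and each branch of each $J_\sigma$, is isomorphic to a branch of $L$.
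- **(L3)** If $M$ realizes $\sigma_0$ and $\sigma\in C_j$, then some cone of $L[M]$ that contains an inserted copy of $M$ realizes $\sigma$.

We turn to the induction that descends from the top. Let $(\mathrm P_k)$ be the assertion that Theorem 3.1 holds, for all $\Pi$ and $\Gamma$, for models $S$ with at most $k$ inner labels. The bounds below are computable uniformly in $k$. A model without inner labels is a single leaf, so $(\mathrm P_0)$ holds with $N=0$ and $M=S$.

For a downset $Z$ and a label $\lambda$, let $Z^\lambda$ be the downset of those $x\in Z$ that have above them a point of $Z$ labeled $\lambda$. Extend this to words by $Z^{\varepsilon}=Z$ and $Z^{\lambda v}=(Z^\lambda)^v$. These operations are monotone in $Z$. A coloring of $M$ is *$w$-shallow* if, on each component of $M^w$, the color of a point depends only on its label. Let $\mathrm{Sp}^w_n(M)$ be the set of profiles of $n$-definable $w$-shallow colorings. It is nonempty, since constant colorings qualify.

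**Lemma 3.3.** *Assume $(\mathrm P_{k-1})$. From $\Pi$ and $\Gamma$ one can compute $N'$ with the following property. If the inner labels of $S$ lie in a set $\Delta\subseteq\Pi$ of size at most $k$, then for every $n$ and every word $w$ over $\Delta$ there is a model $M$ with $\mathrm{Sp}^w_n(M)\subseteq\mathrm{Sp}_{N'}(S)$.*

*Proof.* Let $m$ be the bound given by $(\mathrm P_{k-1})$ for $\Pi^+$ and $\Gamma^+$. Put $g(r)=2(r+4)+m+3$, $r_0=0$ and $r_{i+1}=g(g(r_i))$. We show that $N'=r_{|H|}$ works.

Fix $\Delta$ and $n$, and let $S$ range over models with inner labels in $\Delta$. Put
$$E_i=\{\sigma\in H:\sigma\supseteq\mathrm{Sp}_{r_i}(S)\text{ for some }S\}.$$
These sets decrease, so $E_i=E_{i+1}$ for some $i\le|H|$. Write $r=r_i$. Say that $M$ *$w$-realizes* $\sigma$ if $\mathrm{Sp}^w_n(M)\subseteq\sigma$. Since $\mathrm{Sp}_{N'}(S)\in E_i$, it suffices to prove, by induction on the length of $w$, that every member of $E_i$ is $w$-realized.

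For the empty word, shallow colorings are $0$-definable, so $S$ itself $\varepsilon$-realizes $\mathrm{Sp}_r(S)$. Let $w=\lambda v$.

*Claim. If every $x\in S$ has a point $y\unrhd x$ labeled $\lambda$, then $\mathrm{Sp}_{g(r)}(S)$ is $w$-realized.*

Suppose first that $S^\lambda=S$, and let $M$ $v$-realize $\mathrm{Sp}_r(S)$. Since $M$ is similar to $S$, we have $M^\lambda=M$. Hence $M^w=M^v$, and $M$ is as required.

Otherwise take $x\in S\smallsetminus S^\lambda$. By the hypothesis of the Claim, $x$ has label $\lambda$ and nothing is above it. So $x$ is irreflexive and above all other points. Put $U=\{x\}$ and name each component $S'$ of $S\smallsetminus U$ by $\mathrm{Sp}_r(S')\in E_i$. This decomposition has depth $r+4$. Fill $K=S/U$ with $v$-realizers of the names, obtaining $M$.

Let $\chi$ be an $n$-definable $w$-shallow coloring of $M$. Since $M^\lambda$ is the union of the fillers, $\chi$ is $v$-shallow on each filler. By Lemma 2.1(i), $\chi_K$ is legal. By Lemma 2.2(ii) it is $n$-definable, and hence $0$-definable, because holes of $K$ with the same name have the same $n$-type. Lemma 2.4(iii) now proves the Claim.

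Now let $\sigma\in E_i=E_{i+1}$, say $\sigma\supseteq\mathrm{Sp}_{g(g(r))}(S)$. Let $U$ be the $1$-definable upset of those $x$ for which no $y\unrhd x$ has label $\lambda$. Name each component $S'$ of $S\smallsetminus U$ by $\mathrm{Sp}_{g(r)}(S')$. This decomposition has depth $g(r)+4$, and its names are $w$-realized by the Claim.

The inner labels of $S/U$ lie in $\Delta\smallsetminus\{\lambda\}$. So $(\mathrm P_{k-1})$ gives $K$ with $\mathrm{Sp}_n(K)\subseteq\mathrm{Sp}_m(S/U)$. Being similar to $S/U$, the model $K$ is a context with the same names. Fill it with $w$-realizers, obtaining $M$.

An $n$-definable $w$-shallow coloring $\chi$ of $M$ restricts to one on each filler $Q$, by Lemma 2.1(i) and the inclusion $Q^w\subseteq M^w$. Thus $\chi_K$ is legal, and it is $n$-definable by Lemma 2.2(ii). Lemma 2.4(iii) gives $\mathrm{pr}(\chi)\in\mathrm{Sp}_{g(g(r))}(S)\subseteq\sigma$. ∎

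The next lemma gives a condition under which shallowness is automatic. Let $M$ be a filling of $K$. Let $W_0\supseteq\dots\supseteq W_n$ be upsets of $M$ such that $W_n$ is the core of $K$, and such that the fillers at holes with the same name meet each $W_i$ in corresponding sets. Two points of $M$ are *$i$-twins* if one of the following holds:

- both lie in $W_i$ and they have the same label;
- neither lies in $W_i$, and one is mapped to the other by an isomorphism between their components in $M\smallsetminus W_i$ that preserves labels and membership in each of $W_0,\dots,W_n$.

**Lemma 3.4.** *Let $u$ be a word over $\Pi$ containing every label of $W_0$. Suppose that, for each $i<n$, every point of $W_{i+1}$ has below it an $i$-twin of every point of $M$. Then $\chi_K$ is $u^n$-shallow for every $n$-definable coloring $\chi$ of $M$.*

*Proof.* Let $Z_i$ be the preimage in $M$ of $K^{u^i}$. It is a downset, and each filler is contained in it or disjoint from it. Each point of $Z_{i+1}$ has above it core points in $Z_i$ with every label of $W_0$.

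We prove by induction on $i\le n$ that $i$-twins in the same component of $Z_i$ have the same $i$-type. This is clear for $i=0$. Let $x,y$ be $(i+1)$-twins in the same component of $Z_{i+1}$. They are also $i$-twins in the same component of $Z_i$, so they have the same $i$-type. If they lie outside $W_{i+1}$, let $h$ be an isomorphism witnessing that they are $(i+1)$-twins. By symmetry, it remains to match each $x'$ below or above $x$ with a point of the same $i$-type on the same side of $y$.

Suppose that $x'\lhd x$. If $x,y\in W_{i+1}$, the hypothesis gives an $i$-twin of $x'$ below $y$. Otherwise $h(x')$ is such a twin. In both cases it lies in the same component of $Z_i$ as $x'$, so the inductive hypothesis applies.

Suppose that $x\lhd x'$. There are three cases.

- If $x'\notin Z_i$, then $x'$ is itself above $y$.
- If $x'\in Z_i\cap W_i$, take a core point of $Z_i$ above $y$ with the label of $x'$.
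- If $x'\in Z_i\smallsetminus W_i$, then $x$ and $x'$ lie in the same component of $M\smallsetminus W_{i+1}$. Take $h(x')$, which lies in the same filler as $y$, and hence in $Z_i$.

In the last two cases we have again found an $i$-twin of $x'$ in the same component of $Z_i$. This completes the induction.

Within one component of $K^{u^n}$, core points with the same label are $n$-twins. So are corresponding points of the fillers at two holes with the same name. The conclusion follows. ∎

*Proof of Theorem 3.1.* It suffices to derive $(\mathrm P_k)$ from $(\mathrm P_{k-1})$. Let $m$ be the bound given by Lemma 3.3 for $\Pi^+$ and $\Gamma^+$, and put $f(r)=2r+m+3$. Fix $n\geq1$ and $\Delta\subseteq\Pi$ with $|\Delta|\le k$. Let $\mathcal S$ be the class of models with inner labels in $\Delta$.

Say that $M$ realizes $\sigma$ if $\mathrm{Sp}_n(M)\subseteq\sigma$, and call an operator admissible if its spine is labeled in $\Delta$. We verify (A) and (B) for the associated ranking. Lemma 3.2 then yields $(\mathrm P_k)$, with a bound that depends on neither $n$ nor $\Delta$. Consider a decomposition as in that lemma, and put $\sigma'=\mathrm{Sp}_{f(r)}(S)$.

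*Verification of (A).* We first find a context $K$, similar to $S/U$, such that every filling of $K$ by realizers of its names realizes $\sigma'$. For an $n$-definable coloring $\chi$ of such a filling, $\chi_K$ is always legal and $n$-definable. By Lemma 2.4(iii), we only need $\mathrm{pr}(\chi_K)\in\mathrm{Sp}_m(S/U)$.

If $U$ is a single irreflexive point, take $K=S/U$, whose $n$-definable colorings are all $0$-definable. Otherwise let $u$ list the labels of $U$, which lie in $\Delta$. Lemma 3.3 gives $K$ with
$$\mathrm{Sp}^{u^n}_n(K)\subseteq\mathrm{Sp}_m(S/U).\tag{$*$}$$
By similarity, each core point of $K$ has all labels of $K$ below it. So Lemma 3.4 applies to any filling, with every $W_i$ equal to the core, and $K$ is as required.

In particular, $\sigma'\in C_j$ for some $j$. Let $\sigma$ be a name in $K$, and fill the holes with names $\delta\ne\sigma$ by $M_\delta$. The result is an admissible operator leading from $\sigma$ to $\sigma'$. Its spine is the core of $K$, and its branches are the copies of the $M_\delta$. Hence every such $\sigma$ has rank at most $j$. If $\sigma$ has rank $j$, the operator is a $j$-loop, and so all labels of $K$ lie in $G_j$.

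*Verification of (B).* Fix $\sigma_0\in C_j$ and take $J_\sigma$ and $L$ as above. Let $u$ list $\Delta_j\subseteq\Delta$, and use Lemma 3.3 to choose $K$ satisfying $(*)$. Form an operator $J$ from $K$ by inserting $J_\sigma$ at the holes named $\sigma\in C_j$, and $M_\delta$ at the holes named $\delta\in D_j$. By similarity, each core point of $K$ is above a hole of rank $j$. So the spine of $J$ consists of the core of $K$ and the spines of the copies of the $J_\sigma$.

We show that $JL^n$ leads from $\sigma_0$ to $\sigma'$, which gives (B). Let $M$ realize $\sigma_0$. Then $M'=JL^n[M]$ is a filling of $K$ by realizers. Let $W_n$ be the core of $K$. For $i<n$, write $M'=JL^{n-i}[L^i[M]]$ and let $W_i$ be the spine of $JL^{n-i}$.

The labels of $W_0$ lie in $\Delta_j$. For $i<n$, each component of $M'\smallsetminus W_i$ is an inserted copy of $L^i[M]$ or, by (L2), a copy of a branch of $L$ disjoint from $W_0$. Each point of $W_{i+1}$ is above an inserted copy of $L[L^i[M]]$. By (L1), that copy contains an $i$-twin of every point of $M'$.

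Lemma 3.4 therefore applies. For every $n$-definable coloring $\chi$ of $M'$, the coloring $\chi_K$ is legal, $n$-definable and $u^n$-shallow. By $(*)$ and Lemma 2.4(iii), $\mathrm{pr}(\chi)\in\sigma'$. ∎

## 4. Deciding the finitely axiomatizable logics of co-trees

Let $\Diamond,\Box$ refer to the points above, and $\blacklozenge,\blacksquare$ to the points below. The logic $\mathsf{K_b}$ is the set of tense formulas valid in all frames. It is the minimal tense extension of $\mathsf{K4.3}$. It is decidable, as is the minimal tense extension of any finitely axiomatizable cofinal subframe logic [16].

We write $\mathsf{K_b}\oplus\alpha$ for the least normal extension containing $\alpha$. Put
$$\forall\psi:=(\psi\land\blacksquare\psi)\land\Box(\psi\land\blacksquare\psi).$$
In a connected model this says that $\psi$ is true everywhere. A *model of* a set of formulas is a connected model in which they are all true everywhere. Using $\forall$, we can decide whether a finite set has a model. Also, $\varphi\in\mathsf{K_b}\oplus\alpha$ iff there is a finite set of substitution instances of $\alpha$ all of whose models are models of $\varphi$. These instances may be taken in the variables of $\varphi$, by replacing the other variables with $\bot$.

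An *$n$-instance* of $\gamma(\bar q,\bar p)$ is a formula $\gamma(\bar q,\bar\theta)$, where $\bar\theta$ is a tuple of formulas in $\bar q$ of modal depth at most $n$.

**Proposition 4.1.** *From $\gamma(\bar q,\bar p)$ one can compute $N$ such that, if the $N$-instances of $\gamma$ have a model, then so do its $n$-instances, for each $n$.*

*Proof.* Let $\Pi$ be the power set of $\bar q$, and let $\Gamma$ be the power set of the set of subformulas of $\gamma$. Take $N$ from Theorem 3.1.

A *truth coloring* maps each point to the set of subformulas true there under some valuation of $\bar p$. Equivalently, it agrees with the labels on $\bar q$ and obeys the truth clause for each subformula. These are conditions on $1$-types, so being a truth coloring depends only on the profile.

Let $S$ be a model of the $N$-instances, and let $d$ be the modal depth of $\gamma$. Choose $M$ with $\mathrm{Sp}_{n+d}(M)\subseteq\mathrm{Sp}_N(S)$. An $n$-instance gives an $(n+d)$-definable truth coloring $\chi$ of $M$. Some $N$-definable coloring $\chi'$ of $S$ has the same profile. Then $\chi'$ is the truth coloring of a valuation of $\bar p$ by $N$-definable sets. So $\gamma$ belongs to every value of $\chi'$, and hence to every value of $\chi$. ∎

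**Theorem 4.2.** *The relations $\varphi\in\mathsf{K_b}\oplus\alpha$ and $\varphi\in\mathsf{bi\text{-}GD}+\alpha$ are decidable.*

*Proof.* Rename variables so that $\alpha(\bar p)$ and $\varphi(\bar q)$ share none, and put $\gamma=\alpha\land\neg\forall\varphi$. Up to equivalence there are finitely many $n$-instances of $\gamma$, and we can list them. By the remarks above, $\varphi\notin\mathsf{K_b}\oplus\alpha$ iff the $n$-instances of $\gamma$ have a model for every $n$. By Proposition 4.1, it suffices to test $n=N$.

For the second relation we use the Gödel translation $t$, as in [17]. It commutes with the lattice connectives and satisfies
$$t(p)=\Box p,\qquad t(\varphi\to\psi)=\Box(t\varphi\to t\psi),\qquad t(\varphi\gets\psi)=\blacklozenge(t\varphi\land\neg t\psi).$$
The fixed points of $\Box$ in an algebra $\mathbf B$ for $\mathsf{K_b}\oplus(\Box p\to p)$ form a bi-Gödel algebra, which validates $\psi$ iff $\mathbf B$ validates $t\psi$. Every bi-Gödel algebra arises in this way, from the algebra of clopen subsets of its bi-Esakia space. Hence
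$$\varphi\in\mathsf{bi\text{-}GD}+\alpha\iff t\varphi\in\mathsf{K_b}\oplus\big((\Box p\to p)\land t\alpha\big).\qquad∎$$

**Corollary 4.3.** *Consistency, inclusion, tabularity and local tabularity are decidable for finitely axiomatizable extensions of $\mathsf{K_b}$.*

*Proof.* The first two are immediate from Theorem 4.2. Let $\mathsf L=\mathsf{K_b}\oplus\alpha$ be consistent. Let $\Pi$ be a singleton, and let $\Gamma$ be the power set of the set of subformulas of $\alpha$. Write $\mathrm{Sp}(X)$ for the set of profiles of all colorings of a connected frame $X$. This set determines whether $X$ validates $\alpha$. By Lemma 2.2(i), it is unchanged when a cone is replaced by a frame with the same $\mathrm{Sp}$.

A finite connected frame for $\mathsf L$ can be enlarged indefinitely, without changing $\mathrm{Sp}$, in each of the following cases.

1. It has a chain of more than $|H|$ clusters. Then two properly nested cones have the same $\mathrm{Sp}$. Repeatedly replacing the smaller by the larger gives frames of unbounded depth.
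2. It has a cluster with more than $|\Gamma|$ points. Then further points can be added to that cluster.
3. Removing the top cluster of some cone leaves more than $|H|\cdot|P|$ components. Then more than $|P|$ of them have the same $\mathrm{Sp}$, and further copies of one of these can be added.

We can compute a bound $b$ on the size of the finite connected frames to which none of these cases applies. The algebra of subsets of a connected frame is simple. So, by Jónsson's Lemma, if $\mathsf L$ is tabular then its finite connected frames have at most $b$ points, and $\mathsf L$ contains
$$\bigvee_{0\le i<j\le 2^b}\forall(p_i\leftrightarrow p_j).$$
Conversely, $\forall$ is two-valued on subdirectly irreducible algebras, so this formula bounds their size and implies tabularity. Membership of this formula in $\mathsf L$ is decidable.

Next, a normal extension of $\mathsf{K4}$ is locally tabular iff it contains one of the canonical formulas $\mathrm{bd}_d$, which bound the length of chains of clusters by $d$ [4, Thm. 12.21]. If $\mathsf L$ is locally tabular, it therefore has finite depth, as well as the finite model property. Case 1 then gives $\mathrm{bd}_{|H|}\in\mathsf L$.

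Conversely, a connected model of finite depth has a top cluster. Up to bisimulation in both directions, the model is determined by the labels of this cluster, whether it is reflexive, and the set of components below it. By induction on $d$, models of depth at most $d$ over finitely many variables reduce to finitely many finite models. So $\mathsf{K_b}\oplus\mathrm{bd}_d$ is locally tabular. Thus $\mathsf L$ is locally tabular iff $\mathrm{bd}_{|H|}\in\mathsf L$, which is decidable. ∎

## 5. Kripke completeness and its limits

In this section Kripke frames are posets, with $\lhd$ equal to $\le$, and variables are interpreted by upsets [11]. For upsets $V,V'$ of a poset $X$ we have
$${\uparrow}(V\smallsetminus V')=V\gets V',\qquad {\downarrow}(V\smallsetminus V')=X\smallsetminus(V\to V').$$
Hence the truth set of a tense formula is a finite union of differences of truth sets of bi-intuitionistic formulas, which can be chosen independently of the model. Applying ${\uparrow}$, we see that every definable upset is the truth set of a bi-intuitionistic formula.

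**Theorem 5.1.** *Every logic $\mathsf{bi\text{-}GD}+\alpha$ is complete for its countable well-founded Kripke frames.*

The frames we construct need not have a greatest element.

*Proof.* Suppose that $\varphi(\bar q)\notin\mathsf{bi\text{-}GD}+\alpha(\bar p)$, with $\bar p$ and $\bar q$ disjoint. Let $S$ be a component of the canonical model of this logic in the variables $\bar q$ in which $\varphi$ fails somewhere. Then $\alpha$ is true everywhere in $S$ under every valuation by definable upsets.

Let $\Pi$ be the power set of $\bar q$, and let $\Gamma$ be the power set of the set of subformulas of $\alpha$ and $\varphi$. Order both by inclusion. The labeling of $S$ is monotone. Let $\mathcal S$ be the class of cones of $S$.

Say now that $M$ realizes $\sigma$ if $M$ is a countable well-founded poset and *all* its monotone colorings have profiles in $\sigma$. Call an operator admissible if it has exactly one hole and its core is a countable well-founded poset. We verify (A) and (B) for the associated ranking, with $m=0$. Consider a decomposition of $S'\in\mathcal S$ as in Lemma 3.2, and put $\sigma'=\mathrm{Sp}_{2r+3}(S')$.

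*Verification of (A).* All points of $S'$ are reflexive, so each point of $U$ has all labels of $S'/U$ below it. By monotonicity, $U$ has a single label $\lambda$. Let $K$ consist of one reflexive point labeled $\lambda$, above one hole for each name in $S'/U$.

If $\chi$ is a monotone coloring of a filling of $K$ by realizers, then $\chi_K$ is legal. Give each point of $S'/U$ the color of the point of $K$ with the same label. This coloring is $0$-definable and has the same profile as $\chi_K$. By Lemma 2.4(iii), the filling realizes $\sigma'$. The assertions about ranks follow as in the proof of Theorem 3.1, by filling all holes but one.

*Verification of (B).* Choose $\sigma_0\in C_j$ among the names in $S'/U$. Take $L$ satisfying (L1)–(L3), and let $M$ realize $\sigma_0$.

Every realizer of $\sigma_0$ is similar to a cone of $S$, so its labeling is monotone. This applies to $L[L[M]]$, in which one copy of the spine of $L$ lies entirely below another. Hence the spine has at most one label. Since $U\ne\emptyset$ is labeled in $\Delta_j$, we get $\Delta_j=\{\lambda\}$ for some $\lambda$, and the spine is nonempty.

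Let $E$ be the union of the chain of cones
$$M\subseteq L[M]\subseteq L^2[M]\subseteq\cdots.$$
It is countable and well founded, and it is obtained from $M$ by an admissible operator that does not depend on $M$. It suffices to show that $E$ realizes $\sigma'$.

Let $\chi$ be a monotone coloring of $E$ with profile $\pi$, and let $B$ be the set of values of $(\ell,\chi)$. Going up the spine, $(\ell,\chi)$ is eventually constant, say with value $c=(\lambda,\gamma)$. Sufficiently high points of the spine have $1$-type $(c,\{c\},B)$. Choose $i$ such that the spine has value $c$ outside $L^i[M]$, and such that every member of $\pi$ is the $1$-type in $E$ of a point of $L^i[M]$.

By (L3), for each $\sigma\in C_j$ there is a proper cone $E_\sigma\supseteq L^i[M]$ of $E$ that realizes $\sigma$. By (L2), for each $\sigma\in D_j$ there is a branch $E_\sigma$ outside $L^i[M]$ that realizes $\sigma$. In both cases there are points above $E_\sigma$ and outside it, and they all have value $c$.

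Color $S'/U$ by giving $U$ the color $\gamma$, and giving each hole named $\sigma$ the profile of the restriction of $\chi$ to $E_\sigma$. This coloring is legal and $0$-definable. By Lemma 2.4(ii), it lifts to a $(2r+3)$-definable coloring $\chi'$ of $S'$.

A component named $\sigma$ contributes to $\mathrm{pr}(\chi')$ exactly the types that $E_\sigma$ contributes to $\pi$. These form all of $\pi$ if $\sigma\in C_j$, and a subset of $\pi$ otherwise. Each point of $U$ is above a component of the first kind, so it has type $(c,\{c\},B)\in\pi$. Thus $\pi=\mathrm{pr}(\chi')\in\sigma'$, and (B) holds.

Lemma 3.2 now gives a countable well-founded model $M$ all of whose monotone colorings have profiles in $\mathrm{Sp}_N(S)$. It is similar to $S$, so its labeling is a valuation of $\bar q$ by upsets. Take any valuation of $\bar p$ by upsets of $M$. Its bi-intuitionistic truth coloring is monotone, and so has the profile of a definable coloring of $S$. As in Proposition 4.1, the latter is the truth coloring of a valuation by definable upsets. It contains $\alpha$ everywhere and omits $\varphi$ somewhere, and the same is then true in $M$. So the frame of $M$ validates $\alpha$ and refutes $\varphi$. ∎

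We finish by showing that Kripke completeness cannot be strengthened to the finite model property, and that finite axiomatizability cannot be dropped.

In a connected Kripke model, $\neg(\top\gets\psi)$ is true everywhere if $\psi$ is, and false everywhere otherwise. Consequently, for every Boolean combination $\Theta$ of statements of the form "this tense formula is true somewhere", there is a bi-intuitionistic formula that is valid in a connected Kripke frame iff $\Theta$ holds under all valuations by upsets. We say that the formula *expresses* this property. Order-preserving maps into a finite poset are coded by such valuations, so the nonexistence of a map with prescribed conditions on its $1$-types is expressible.

An order-preserving map $h$ satisfies *Up* at $x$ if $h[{\uparrow}x]={\uparrow}h(x)$, and *Down* at $x$ if $h[{\downarrow}x]={\downarrow}h(x)$. It is a *bi-p-morphism* if it satisfies both everywhere. We say that $X$ *maps onto* $Y$ if there is a surjective bi-p-morphism from $X$ to $Y$.

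Let $A$ be the three-element chain. Let $V_k$ consist of a top above $k$ minimal points, and let $X^+$ be $X$ with a new top. We call immediate predecessors *children*. Neither of $A$ and $V_2$ maps onto the other, while $V_2^+$ maps onto both. If a frame with finite principal downsets maps onto $V_k$, then a minimal preimage of the top has at least $k$ children.

Given a finite co-tree $X$, form $R(X)$ as follows. Take a chain $s_1<s_2<\cdots$ and attach $X$ under $s_1$. Under each $s_i$, also attach a *tooth*, which is a copy of $A$ for odd $i$ and of $V_2$ for even $i$.

**Proposition 5.2.** *Let $\mathsf L_0$ extend $\mathsf{bi\text{-}GD}$ by a formula expressing that the frame maps onto none of $V_3$, $A^+$ and $V_2^+$. Then $\mathsf L_0$ lacks the finite model property.*

*Proof.* Put $R=R(V_2^+)$. No point has three children, so $R$ does not map onto $V_3$. A map onto $A^+$ or $V_2^+$ would send all sufficiently high $s_i$ to the top. A tooth has only three points, so its top cannot be sent there. By Up and Down, all high teeth would then map onto $A$, or all onto $V_2$, which is impossible. So $R$ validates $\mathsf L_0$.

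The frame $R$ has the following property, whose negation is expressible:

> There is a nonempty upset $U$ such that each component of its complement maps onto $A$, $V_2$ or $V_2^+$, and each point of $U$ is above a component that maps onto $V_2^+$.

It suffices to show that no finite co-tree $X$ with this property validates $\mathsf L_0$. If $x\in U$, then ${\downarrow}x$ has at least two minimal points, and all its maximal chains have at least three points. So ${\downarrow}x$ maps onto both $V_2$ and $A$. Hence the downset of every child of the top of $X$ maps onto $A$ or $V_2$, and at least one of them maps onto both. If the top has at most two children, it follows that $X$ maps onto $A^+$ or $V_2^+$. Otherwise $X$ maps onto $V_3$. ∎

**Proposition 5.3.** *There is a Kripke incomplete extension of $\mathsf{bi\text{-}GD}$.*

*Proof.* Let $T_i={\downarrow}s_i$ in $R(V_3^+)$. Form $X_m$ from a chain $x_1>\dots>x_m$ by attaching a separate copy of $T_i$ under each $x_i$, and $V_4^+$ under $x_m$. Let $\mathsf L_1$ be the logic of the formulas valid in all but finitely many $X_m$.

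Let $Y$ be the following co-tree. Its top $a$ has two children, namely a point $b$ and the top of a copy of $V_4^+$. The children of $b$ are the tops of copies of $V_3^+$, $A$ and $V_2$. Call an order-preserving map into $Y$ *good* if:

- it satisfies Up everywhere, and Down at all points not mapped to $a$ or $b$;
- every point mapped to $a$ is above a point mapped into $V_4^+$;
- every point mapped to $b$ is above a point mapped into $V_3^+$.

Each $X_m$ has a good map, which sends the $x_i$ to $a$, the $s_j$ to $b$, and each remaining piece to its copy in $Y$.

This is the only good map, up to automorphisms of $X_m$. Indeed, if a finite co-tree maps onto $V_k^+$, then the downset of every child of its top contains a point with at least $k$ children. So only the top of the attached $V_4^+$ can be mapped to the top of $V_4^+$. It follows that exactly the $x_i$ are mapped to $a$, and by Up the top of each $T_i$ is mapped to $b$. The same argument inside $T_i$, with $V_3^+$, shows that exactly the $s_j$ are mapped to $b$. Each tooth then maps onto $A$ or $V_2$, and hence isomorphically onto its own copy.

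Each $T_i$ is defined from the good map by a single tense formula in all $X_m$ with $m\ge i$. To see this, let $B_0$ be the preimage of $V_3^+$. Let $B_{j+1}$ be the downset generated by the preimages of $b$ that have below them no point outside $B_j$ mapped into $V_2$ (for even $j$) or into $A$ (for odd $j$). By induction, $B_j\cap T_i={\downarrow}s_{\min(i,j)}$ for $j\geq1$. So $T_1\cup\dots\cup T_i$ consists of the points that are below some preimage of $b$, but below none outside $B_i$.

Suppose that a connected Kripke frame $X$ for $\mathsf L_1$ has a good map, and define subsets $T_i\subseteq X$ by the same formulas. For fixed indices, each statement below is expressible and holds for all good maps on almost all $X_m$. It therefore holds in $X$.

1. The $T_i$ are nonempty, pairwise disjoint downsets mapped into ${\downarrow}b$.
2. A point above a point of $T_i$ lies in $T_i$ or is mapped to $a$.
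3. A preimage of $a$ that is above a point of $T_i$ is above a point of $T_{i+1}$.
4. No bi-p-morphism onto $V_3$ sends only preimages of $a$ to the top.

Let $W$ be the nonempty upset of those preimages of $a$ that are above a point of some $T_i$. By 1 and 2, its complement splits into three downsets: the union of the $T_i$ with even index, the union of those with odd index, and the rest. Each point of $W$ is above points of the first two, by 3. It is also above a point of the third, which contains the preimage of $V_4^+$. Collapsing these four sets gives a bi-p-morphism onto $V_3$ that contradicts 4.

So the formula expressing that there is no good map is valid in all Kripke frames for $\mathsf L_1$. It fails in every $X_m$, and hence does not belong to $\mathsf L_1$. ∎

This completes the proof of Theorem 1.2. Our bound in Theorem 3.1 is not elementary, and we have not determined the complexity of the problems in Theorem 4.2. We also leave open whether the finite model property is decidable for these logics.

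## References

[1] N. Bezhanishvili, M. Martins and T. Moraschini. Bi-intermediate logics of trees and co-trees. *Ann. Pure Appl. Logic* 175 (2024), 103490.

[2] M. Bojańczyk. Two-way unary temporal logic over trees. *Log. Methods Comput. Sci.* 5(3:5) (2009), 1–29.

[3] A. Chagrov and V. Shehtman. Algorithmic aspects of propositional tense logics. In *Computer Science Logic*, LNCS 933, Springer, 1995, 442–455.

[4] A. Chagrov and M. Zakharyaschev. *Modal Logic*. Oxford University Press, 1997.

[5] Q. Chen and T. Takahashi. Most properties are undecidable for transitive tense logics. arXiv:2606.31863, 2026.

[6] H. Läuchli and J. Leonard. On the elementary theory of linear order. *Fund. Math.* 59 (1966).

[7] T. Litak and F. Wolter. All finitely axiomatizable tense logics of linear time flows are coNP-complete. *Studia Logica* 81 (2005), 153–165.

[8] M. Martins. There are only countably many locally tabular bi-intermediate logics of co-trees. arXiv preprint, February 2026.

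[9] M. Martins and T. Moraschini. Local tabularity is decidable for bi-intermediate logics of trees and of co-trees. *Ann. Pure Appl. Logic* 176 (2025), 103563.

[10] N. Lhote, V. Michielini and M. Skrzypczak. Uniformisation of regular relations in first-order logic with two variables. In *LICS 2024*, 54:1–54:13.

[11] C. Rauszer. Applications of Kripke models to Heyting–Brouwer logic. *Studia Logica* 36 (1977), 61–71.

[12] S. Shelah. The monadic theory of order. *Ann. of Math.* 102 (1975), 379–419.

[13] D. Thérien and T. Wilke. Over words, two variables are as powerful as one quantifier alternation. In *STOC 1998*, 234–240.

[14] S. K. Thomason. Semantic analysis of tense logics. *J. Symbolic Logic* 37 (1972), 150–158.

[15] F. Wolter. Tense logic without tense operators. *Math. Logic Quart.* 42 (1996), 145–171.

[16] F. Wolter. Completeness and decidability of tense logics closely related to logics above K4. *J. Symbolic Logic* 62 (1997), 131–158.

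[17] F. Wolter. On logics with coimplication. *J. Philos. Logic* 27 (1998), 353–387.

[18] M. Zakharyaschev and A. Alekseev. All finitely axiomatizable normal extensions of K4.3 are decidable. *Math. Logic Quart.* 41 (1995), 15–23.
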